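# Common transversals of three subgroups in arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when three subgroups of a group have a common transversal, provided that two of them are normal. The group may be non-abelian and the indices may be infinite. Apart from the obvious equalities between indices, the only obstruction comes from a cyclic Sylow 2-subgroup in one section of the group. With only one normal subgroup, further obstructions occur, even in groups of odd order.

## 1. Introduction

A *transversal* of a subgroup $H\le G$ is a subset of $G$ that meets every left coset of $H$ exactly once. It is classical that two subgroups of the same finite order have a common transversal (see [Ore58]). Three subgroups need not have one, as the Klein group shows. In connection with sets that tile $\mathbb R^d$ by several lattices, Kolountzakis [Kol97] asked which families of subgroups of an abelian group have a common transversal.

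Aivazidis, Loukaki and Sambale [ALS24] answered this for three cyclic subgroups. Loukaki and Spyridakis [LS26] answered it for any three subgroups of a finite abelian group. A related result on simultaneous complete mappings is in [Lou26]. We consider the question that remains when commutativity and finiteness are dropped:

> When do three subgroups of an arbitrary group have a common transversal?

This question contains the Hall–Paige conjecture. A *complete mapping* of a group $Q$ is a bijection $\theta:Q\to Q$ such that $t\mapsto t\theta(t)$ is also a bijection, and $Q$ is *admissible* if it has one. In $Q\times Q$, the two factors and the diagonal have a common transversal exactly when $Q$ is admissible. The two factors are normal, while the diagonal usually is not.

Our main result settles the question whenever two of the three subgroups are normal.

**Theorem A.** *Let $G$ be any group, let $X,Y$ be normal subgroups of $G$, and let $Z$ be any subgroup of $G$. Put*
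$$n=[XYZ:X],\qquad Q=\frac{X\cap YZ}{(X\cap Y)(X\cap Z)}.$$
*Then $X,Y,Z$ have a common transversal in $G$ if and only if both of the following hold.*

1. *$[HK:H]=[HK:K]$, as cardinals, for any two $H,K$ of $X,Y,Z$.*
2. *If $n$ is finite and the Sylow 2-subgroups of $Q$ are non-trivial and cyclic, then $n/|Q|$ is even.*

We show in Section 3 that $Q$ is a group, and that $|Q|$ divides $n$ when $n$ is finite. For finite abelian groups $G=XYZ$, Theorem A is the criterion of [LS26]. For three subgroups of the same finite index, condition 1 is automatic. Hence:

**Corollary 1.** *In any group, three subgroups of the same odd index have a common transversal if two of them are normal.*

The theorem also applies to lattices whose sum is not discrete. Two full-rank lattices in $\mathbb R^d$ satisfy condition 1 exactly when they are incommensurable or have equal volume. For three lattices, $n$ is finite exactly when all three are commensurable. We obtain the following, in which no measurability is asserted.

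**Corollary 2.** *Three full-rank lattices in $\mathbb R^d$ whose sum is not discrete have a common fundamental domain if and only if any two of them that are commensurable have equal volume.*

For finite groups, normality can be weakened in the admissible case. Recall that $H$ *permutes* with $K$ if $HK$ is a subgroup.

**Theorem B.** *Let $X,Y,Z$ be subgroups of equal order in a finite group. Assume that $X$ and $Y$ normalize each other and that $Z$ permutes with both. Then $Q$, defined as in Theorem A, is a group. If its Sylow 2-subgroups are trivial or non-cyclic, then $X,Y,Z$ have a common transversal. In particular, they have one if their index is odd.*

We do not classify triples with fewer than two normal subgroups. Section 7 shows that the answer for them is different.

The proof of Theorem A puts coordinates on the three coset spaces, in which the problem depends only on $Q$ and on six indices. The resulting matching problem is solved by explicit constructions. Our one deep input is the Hall–Paige theorem, which we use and do not reprove. The axiom of choice is assumed throughout.

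Section 2 states the matching problem and provides the bijections needed for it. Section 3 reduces the group problem to it. Sections 4 and 5 treat finite and infinite parameters respectively. Theorems A and B are proved in Section 6, and Section 7 gives the examples.

## 2. Bijections

We use the following theorem. It was conjectured in [HP55], and its proof was completed in [Wil09, Eva09, BCCSZ20].

**Hall–Paige theorem.** *A finite group is admissible if and only if its Sylow 2-subgroups are trivial or non-cyclic.*

We also use the standard fact that a finite group with a cyclic Sylow 2-subgroup has a normal 2-complement.

A *triple* in a group $Q$ is an element $(t_1,t_2,t_3)\in Q^3$ with $t_1t_2t_3=1$. Thus $Q$ is admissible exactly when there is a family of triples in which each coordinate runs once through $Q$. For cyclic groups of even order, we use the classical near-complete mapping instead.

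**Lemma 1.** *Let $q=2h$ be even, and write $\mathbb Z_q$ additively.*

(a) *For each $i\in\{1,2,3\}$ there are two families $P,P'$ of $q$ triples with the following properties. In each family, every coordinate other than the $i$-th runs once through $\mathbb Z_q$. The $i$-th coordinates of the two families together take every value twice.*

(b) *If $y_1+y_2+y_3=h$, there is a family of $q-1$ triples whose $i$-th coordinates run once through $\mathbb Z_q\setminus\{y_i\}$, for each $i$.*

*Proof.* Let
$$P=\{(j,j,-2j):0\le j<h\}\cup\{(j,j+1,-2j-1):h\le j<q\}.$$
The first and third coordinates each run once through $\mathbb Z_q$. The second takes the value $0$ twice, misses $h$, and takes every other value once. So (a) holds for $i=2$ with $P'=P+(0,h,h)$. The other cases follow by permuting coordinates.

For (b), delete $(0,0,0)$ from $P$. The values now missed in the three coordinates are $0,h,0$. Add $(y_1,y_2-h,y_3)$ to every remaining triple. ∎

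Now let $Q$ be any group. Let $U_1,U_2,U_3$ be non-empty sets of cardinalities $m_1,m_2,m_3$, and let $k_1,k_2,k_3$ be non-zero cardinals. A *cell* is a tuple
$$(u_1,u_2,u_3;\,t_1,t_2,t_3),$$
where $u_i\in U_i$ and $(t_1,t_2,t_3)$ is a triple in $Q$. Its *1-line*, *2-line* and *3-line* are
$$(u_2,u_3;t_1),\qquad (u_1,u_3;t_2),\qquad (u_1,u_2;t_3).$$
A *system of type $(m_1,m_2,m_3;k_1,k_2,k_3)$ over $Q$* is a family of cells, with repetitions allowed, in which every possible $i$-line occurs exactly $k_i$ times, for $i=1,2,3$.

**Lemma 2.**

(a) *If the $m_i,k_i$ are finite and $k_1/m_1=k_2/m_2=k_3/m_3$, then there is a system of this type over the trivial group.*

(b) *If there are systems of type $(m_i;k_i)$ over $Q$ and of type $(m_i';k_i')$ over the trivial group, then there is one of type $(m_im_i';k_ik_i')$ over $Q$.*

(c) *If $N\trianglelefteq Q$ has odd order, then a system over $Q/N$ gives one of the same type over $Q$.*

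*Proof.* (a) Write the common ratio as $r/s$ in lowest terms. Then $m_i=se_i$ and $k_i=re_i$ for some positive integers $e_i$. Label the elements of $U_i$ by $\mathbb Z_s$, using each label $e_i$ times. Take $r$ copies of each $(u_1,u_2,u_3)$ whose labels sum to zero. Every $i$-line occurs $re_i=k_i$ times.

(b) Use the sets $U_i\times U_i'$, and pair every member of the first system with every member of the second.

(c) Represent the triple of a given cell by $t_1,t_2,t_3\in Q$ with $t_1t_2t_3=1$. Replace the cell by the $|N|$ cells with the same $u_i$ and with triples
$$\bigl(t_1\nu,\ \nu t_2,\ (t_1\nu^2t_2)^{-1}\bigr),\qquad \nu\in N.$$
Squaring permutes $N$, so the $i$-th coordinates of these triples run once through $t_iN$. ∎

## 3. Reductions and notation

If $X,Y,Z\le G_0\le G$, they have a common transversal in $G$ exactly when they have one in $G_0$. In one direction, intersect with $G_0$. In the other, multiply on the left by a transversal of $G_0$. We may therefore assume that $G=XYZ$. In this section $X$ and $Y$ are normal in $G$.

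### 3.1. Notation

We use the same six auxiliary subgroups as [LS26]:
$$A=X\cap Y,\qquad B=X\cap Z,\qquad C=Y\cap Z,$$
$$\hat X=X\cap YZ,\qquad \hat Y=Y\cap XZ,\qquad \hat Z=Z\cap XY.$$
We also need the subgroups
$$X^+=XC,\qquad Y^+=YB,\qquad Z^+=AZ.$$
Set
$$m_1=[X:\hat X],\qquad m_2=[Y:\hat Y],\qquad m_3=[Z:\hat Z],$$
$$k_1=[X^+:X],\qquad k_2=[Y^+:Y],\qquad k_3=[Z^+:Z].$$

We have $XY/A=X/A\times Y/A$. The subgroup $(Z^+\cap XY)/A$ has projections $\hat X/A$ and $\hat Y/A$. By Dedekind's law, it meets the two factors in $AB/A$ and $AC/A$.

Goursat's lemma now shows that $Q=\hat X/AB$ is a group. It also gives surjective homomorphisms $\phi:\hat X\to Q$ and $\psi:\hat Y\to Q$, with kernels $AB$ and $AC$, such that for $x\in X$ and $y\in Y$,
$$xy\in Z^+\iff x\in\hat X,\quad y\in\hat Y,\quad \phi(x)=\psi(y).\tag{1}$$
Write $q=|Q|$.

### 3.2. Reductions

The cosets of $X,Y,Z$ inside cosets of $X^+,Y^+,Z^+$ can be chosen independently.

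**Lemma 3.** *Let $g\in G$. Any coset of $X$ in $gX^+$, any coset of $Y$ in $gY^+$ and any coset of $Z$ in $gZ^+$ have an element in common.*

*Proof.* The cosets are $gcX$, $gbY$ and $gaZ$, for some $c\in C$, $b\in B$ and $a\in A$. The element $gacb$ lies in the first because $a,b$ belong to the normal subgroup $X$. It lies in the second because $a,c$ belong to the normal subgroup $Y$. It lies in the third because $c,b\in Z$. ∎

Choose transversals $U_1,U_2,U_3$ of $\hat X,\hat Y,\hat Z$ in $X,Y,Z$ respectively. Then $U_3$ is also a transversal of the normal subgroup $XY$ in $G$. So every $g\in G$ can be written as
$$g=(u_1\hat x)(u_2\hat y)u_3,\qquad u_i\in U_i,\quad \hat x\in\hat X,\quad \hat y\in\hat Y.$$
To this expression we attach the cell
$$\bigl(u_1,u_2,u_3;\ \psi(\hat y),\ \phi(\hat x)^{-1},\ \phi(\hat x)\psi(\hat y)^{-1}\bigr).$$
Every cell arises in this way.

**Lemma 4.** *Two elements lie in the same coset of $X^+$ exactly when their cells have the same 1-line. The same holds for $Y^+$ and 2-lines, and for $Z^+$ and 3-lines. In particular, the cell depends only on the element.*

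*Proof.* Write $g=xyu_3$ with $x=u_1\hat x$ and $y=u_2\hat y$, and use primes for a second element $g'$.

Since $X^+\le XY$, the equality $gX^+=g'X^+$ forces $u_3=u_3'$. Suppose that $u_3=u_3'$. The subgroup $Z$ normalizes $C$, and hence normalizes $X^+$. Therefore
$$g^{-1}g'\in X^+\iff y^{-1}x^{-1}x'y'\in X^+\iff y^{-1}y'\in X^+\cap Y=AC.$$
The last condition says that $u_2=u_2'$ and $\psi(\hat y)=\psi(\hat y')$. This proves the first assertion.

In the same way, $gY^+=g'Y^+$ exactly when $u_3=u_3'$ and $x^{-1}x'\in Y^+\cap X=AB$. This proves the second.

Finally, $gZ^+=xyZ^+$, and $X$ commutes with $Y$ modulo $A$. Hence $gZ^+=g'Z^+$ exactly when $(x^{-1}x')(y^{-1}y')\in Z^+$. By (1), this means that $u_1=u_1'$, $u_2=u_2'$ and
$$\phi(\hat x)^{-1}\phi(\hat x')=\psi(\hat y)^{-1}\psi(\hat y').$$
The last equation is equivalent to $\phi(\hat x)\psi(\hat y)^{-1}=\phi(\hat x')\psi(\hat y')^{-1}$. ∎

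The coordinates $u_1,u_2,u_3$ label the cosets of $YZ,XZ,XY$ respectively. Counting lines and using Lemma 4 gives
$$\begin{aligned}
[XY:X]&=qm_2k_1,&\qquad [XY:Y]&=qm_1k_2,\\
[XZ:X]&=qm_3k_1,& [XZ:Z]&=qm_1k_3,\\
[YZ:Y]&=qm_3k_2,& [YZ:Z]&=qm_2k_3,
\end{aligned}$$
and also
$$n=[G:X]=qm_2m_3k_1.\tag{2}$$
Thus condition 1 of Theorem A is equivalent to
$$qm_ik_j=qm_jk_i\qquad(i\ne j).\tag{3}$$

**Proposition 1.** *The subgroups $X,Y,Z$ have a common transversal if and only if there is a system of type $(m_1,m_2,m_3;k_1,k_2,k_3)$ over $Q$.*

*Proof.* A common transversal meets every coset of $X^+,Y^+,Z^+$ in $k_1,k_2,k_3$ elements respectively. By Lemma 4, the cells of its elements form a system.

Conversely, take a system and represent each member by an element of $G$ with that cell. Each coset of $X^+$ contains $k_1$ of these representatives, counted with multiplicity. Assign to them bijectively the $k_1$ cosets of $X$ that it contains. Do the same for $Y$ and $Z$.

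By Lemma 3, the three cosets assigned to a member have an element in common. Choose one such element for each member. Every coset of $X$, $Y$ or $Z$ was assigned exactly once, so these elements form a common transversal. ∎

## 4. The case of finite parameters

**Proposition 2.** *Suppose that $Q$ and the $m_i,k_i$ are finite and satisfy (3). Put*
$$\lambda=m_2m_3k_1=m_1m_3k_2=m_1m_2k_3.$$
*There is no system of this type over $Q$ if and only if $\lambda$ is odd and the Sylow 2-subgroups of $Q$ are non-trivial and cyclic.*

*Proof.* If the Sylow 2-subgroups of $Q$ are trivial or non-cyclic, the Hall–Paige theorem gives a system of type $(1,1,1;1,1,1)$. Parts (a) and (b) of Lemma 2 then give a system of the required type.

Otherwise there is a surjective homomorphism $\pi:Q\to\mathbb Z_{2h}$, for some $h\ge1$, whose kernel $N$ has odd order.

**Case 1** ($\lambda$ is odd). We use the summation argument of Hall and Paige. In a system, each element of $Q$ occurs $\lambda$ times as $t_i$. The elements of $\mathbb Z_{2h}$ sum to $h$. So the sum of $\pi(t_i)$ over the system is $\lambda|N|h=h$, for each $i$. On the other hand, $\pi(t_1)+\pi(t_2)+\pi(t_3)=0$ in every cell. This gives $0=3h=h$ in $\mathbb Z_{2h}$, a contradiction.

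**Case 2** ($\lambda$ is even). By Lemma 2(c), we may assume that $Q=\mathbb Z_{2h}$. Write $m_i=se_i$ and $k_i=re_i$, as in the proof of Lemma 2(a). Then $\lambda=rs^2e_1e_2e_3$, so one of $r,s,e_1,e_2,e_3$ is even.

Halving that number gives a type to which Lemma 2(a) applies. By Lemma 2(b), it is therefore enough to construct systems over $Q$ of the types
$$(1,1,1;2,2,2),\qquad (2,1,1;2,1,1),\qquad (2,2,2;1,1,1).$$
These deal with even $r$, $e_1$ and $s$ respectively. The cases of even $e_2$ and $e_3$ are symmetric to that of $e_1$.

Take $P,P'$ from Lemma 1(a), with $i=1$. Together they form a system of the first type. For the second type, place $P$ over one element of $U_1$ and $P'$ over the other.

For the third type, regard $U_1\times U_2\times U_3=\{0,1\}^3$ as the vertex set of a cube. An $i$-line is then an edge in direction $i$ together with an element of $Q$. Give the label $h$ to the four edges of the paths
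$$000,\ 100,\ 110\qquad\text{and}\qquad 011,\ 001,\ 101.$$
Give the label $0$ to all other edges. At a given vertex, let $y_i$ be the label of its edge in direction $i$. Then $y_1+y_2+y_3$ equals $h$ at the vertices of even weight, and $0$ at those of odd weight.

Over each odd vertex, place the single triple $(y_1,y_2,y_3)$. Over each even vertex, place the family given by Lemma 1(b). Every edge has one odd and one even endpoint. The odd endpoint supplies the label of the edge, and the even endpoint supplies each other element of $Q$ once. So every line occurs exactly once. ∎

## 5. The case of infinite parameters

Infinite groups are admissible [Bat50]. The same kind of transfinite construction removes the obstruction as soon as any parameter is infinite.

**Proposition 3.** *If (3) holds and one of $q,m_i,k_i$ is infinite, then there is a system of this type over $Q$.*

*Proof.* Let $\kappa$ be the largest of the seven parameters, and put $\kappa_{ij}=qm_ik_j=qm_jk_i$. Give each $i$-line $k_i$ *places*. We must choose cells, each filling one place on each of its three lines, so that every place is filled exactly once.

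**Case 1** (all $\kappa_{ij}$ equal $\kappa$). There are $\kappa$ places. Well-order them in type $\kappa$ and treat them in turn. At each stage, fewer than $\kappa$ cells have been chosen.

Suppose that the current place is unfilled, and say that it belongs to a 1-line; the other two cases are the same. This line lies in $qm_1$ cells. Their 2-lines are pairwise distinct, and so are their 3-lines.

If $qm_1=\kappa$, one of these cells has a 2-line and a 3-line that have not yet been used. If $qm_1<\kappa$, then $k_2=k_3=\kappa$, so all 2-lines and 3-lines still have unfilled places. In either case, we can add a cell that fills the current place and two other unfilled places. The recursion produces a system.

**Case 2** (some $\kappa_{ij}<\kappa$). The definition of a system is invariant under cyclic permutation of the indices, so we may assume that $\kappa_{23}<\kappa$. Then $q,m_2,m_3,k_2,k_3$ are all less than $\kappa$. One of $m_1,k_1$ therefore equals $\kappa$, and (3) shows that both do.

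Fix $u_1\in U_1$. The 2-lines containing $u_1$ have $\kappa_{23}$ places in all, and so do the 3-lines containing $u_1$. Any such 2-line and 3-line lie in a unique cell. A bijection between the two sets of places thus gives a family of cells filling all of them. By prescribing one pair of the bijection, we can make this family use any given 1-line.

There are fewer than $\kappa$ 1-lines. Partition $U_1$ into sets of cardinality $\kappa$, one for each 1-line. For each $u_1$, choose a family as above that uses the corresponding 1-line. Altogether there are $\kappa$ cells, and each 1-line occurs at least $\kappa$ times. It therefore occurs exactly $\kappa=k_1$ times. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem A.* We may assume that $G=XYZ$. If $T$ is a common transversal and $H,K$ are two of the subgroups, then
$$[HK:H]=|T\cap HK|=[HK:K].$$
So condition 1 is necessary. Assume that it holds, so that we have (3). By Proposition 1, we must decide whether a system exists.

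If $n$ is infinite, then some parameter is infinite by (2), and Proposition 3 gives a system. If $n$ is finite, then all parameters are finite by (2) and (3), and $\lambda=n/|Q|$. Proposition 2 then shows that a system exists exactly when condition 2 holds. ∎

*Proof of Theorem B.* We may again assume that $G=XYZ$. Define $A,B,C,\hat X,\hat Y,\hat Z$ as before, and put
$$D=XY\cap XZ\cap YZ.$$
The intersections of $D$ with $X,Y,Z$ are $\hat X,\hat Y,\hat Z$. If $x\in X$, $y\in Y$ and $xy\in D$, then $x\in YZ$ and $y\in XZ$. The same argument applies to the other two pairs, so
$$D=\hat X\hat Y=\hat X\hat Z=\hat Y\hat Z.$$

Since $D\le XY$, both $\hat X$ and $\hat Y$ are normal in $D$. Thus Section 3 applies to the subgroups $\hat X,\hat Y,\hat Z$ of $D$. For this triple the three $m$-parameters equal $1$, and the associated group is the $Q$ of the theorem. If $k_1,k_2,k_3$ are its other parameters, then
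$$[D:\hat X]=qk_1,\qquad [D:\hat Y]=qk_2,\qquad [D:\hat Z]=qk_3.$$

Now let $U_1,U_2,U_3$ be the sets of left cosets of $YZ,XZ,XY$ in $G$. Their sizes are
$$m_1=[X:\hat X],\qquad m_2=[Y:\hat Y],\qquad m_3=[Z:\hat Z].$$
The orders of $X,Y,Z$ are $m_i|D|/(qk_i)$, for $i=1,2,3$. Hence the three ratios $k_i/m_i$ are equal.

The map $gD\mapsto(gYZ,gXZ,gXY)$ is injective. It is a bijection onto $U_1\times U_2\times U_3$, since $[XY:D]=m_1m_2$ and $[G:XY]=m_3$. Lemma 2(a) therefore gives a family $\mathcal F$ of cosets of $D$, with repetitions allowed, such that every coset of
$$XY\cap XZ=XD,\qquad XY\cap YZ=YD,\qquad XZ\cap YZ=ZD$$
contains respectively $k_1,k_2,k_3$ members of $\mathcal F$.

Fix a coset of $XD$. It contains $qk_1$ cosets of $X$. If $gD$ is a member of $\mathcal F$ inside it, then intersection with $gD$ identifies these with the cosets of $\hat X$ in $gD$. The cosets of $\hat XC$ in $gD$ thus divide them into $q$ *classes* of size $k_1$.

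Form a bipartite graph with the $qk_1$ cosets of $X$ on one side. On the other side put the pairs consisting of one of these $k_1$ members of $\mathcal F$ and one of its classes. Join a coset to a pair if it belongs to the class. This graph is $k_1$-regular, so it has a perfect matching by König's theorem.

Do this in every coset of $XD$, and likewise for $Y$ and $Z$. Every coset of $X$, $Y$ or $Z$ is now assigned to exactly one member of $\mathcal F$. Each member receives one coset from each of its classes.

By the Hall–Paige theorem, $Q$ is admissible. By Lemma 4, applied in $D$, every member $gD$ therefore contains $q$ elements that meet each coset of $\hat XC$, $\hat YB$ and $A\hat Z$ in $gD$ exactly once. By Lemma 3, we can replace each of these elements by one lying in the three cosets assigned from its classes. The resulting elements, taken over all of $\mathcal F$, form a common transversal.

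Finally, $q$ divides $[X:A]=[XY:Y]$. So $q$ is odd if the common index is odd. ∎

## 7. Examples with no common transversal

Our first example shows that one normal subgroup is not enough in Theorem A or Corollary 1. It also shows that the permutability assumption in Theorem B cannot be dropped. Let $G=\mathbb F_3^3$, with multiplication
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
Let
$$X=\{(0,0,c)\},\qquad Y=\{(a,0,0)\},\qquad Z=\{(0,b,0)\}.$$
These subgroups have index $9$, and $X$ is central. Their left cosets are labelled by $(a,b)$, $(b,c)$ and $(a,c-ab)$ respectively.

A common transversal would be the graph $c=f(a,b)$ of a function such that $a\mapsto f(a,b)$ is bijective for every $b$, and $b\mapsto f(a,b)-ab$ is bijective for every $a$. Every permutation of $\mathbb F_3$ is affine. Hence $f$ is affine in each variable, say
$$f(a,b)=\alpha ab+\beta a+\gamma b+\delta.$$
The first condition requires $\alpha b+\beta\ne0$ for all $b$, so $\alpha=0$. The second requires $(\alpha-1)a+\gamma\ne0$ for all $a$, so $\alpha=1$. Thus there is no common transversal.

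Our second example shows that the criterion of Theorem A does not extend to all triples of pairwise permuting subgroups. Let
$$\Omega=\{(u,v,w,r,s,t)\in\mathbb F_2^6:\ r+s+t=uvw\}.$$
Let $G$ be generated by the following five permutations of $\Omega$, where unlisted coordinates are fixed:
$$(u,r)\mapsto(u+1,r+vw),\qquad (v,s)\mapsto(v+1,s+uw),\qquad (w,t)\mapsto(w+1,t+uv),$$
$$(r,s)\mapsto(r+1,s+1),\qquad (s,t)\mapsto(s+1,t+1).$$
This group is transitive on the $32$ points of $\Omega$. It preserves the three partitions given by the values of $(v,w,r)$, $(u,w,s)$ and $(u,v,t)$. Let $X,Y,Z$ be the stabilizers of the three blocks containing $0$. Each has index $8$.

Any two of these blocks meet only in $0$. So any two of $X,Y,Z$ intersect in the stabilizer $I$ of $0$, and their product has $16|I|$ elements. It follows that $XY$, $XZ$ and $YZ$ are the subgroups of index $2$ that preserve $w$, $v$ and $u$ respectively. Here $n=8$ and $|Q|=2$, so both conditions of Theorem A hold.

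A common transversal would give eight points of $\Omega$, one in each block of each partition. Exactly two of these points would lie over each edge of the cube with coordinates $(u,v,w)$.

If two points lie over the same vertex, they differ in each of $r,s,t$. Adding their defining equations gives $1=0$. Otherwise, exactly one point lies over every vertex. Each of $r,s,t$ then equals $1$ at four of the points, while $uvw$ equals $1$ at just one. Adding the eight defining equations gives $0=1$. So again there is no common transversal.
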